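\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\SH}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Hilbert polynomial of splines on a polyhedral complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A15, Secondary 13D40, 52C99}
\keywords{polyhedral spline, dimension formula, Hilbert polynomial}

\begin{abstract}
In large degree $k$, the dimension of the space of $C^r$ splines on a $d$-dimensional polyhedral complex $P$ is a polynomial $f(P,r,k)$. McDonald and Schenck found its three leading coefficients. We give a formula for all the coefficients, as a sum of local terms attached to $2$-connected subgraphs of the dual graph. For $d=2$ we also show that $f(P,r,k)$ is a lower bound for the dimension whenever $k\ge 3r+3$, however many sides the cells have. This range is sharp for $r=0$, and it cannot be replaced by $k\ge 2r+c$ for any constant $c$.
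\end{abstract}
\maketitle

\section{Introduction}
Let $P$ be a hereditary $d$-dimensional polyhedral complex in $\R^d$, with $f_d$ cells and $f^0_{d-1}$ interior walls (faces of dimension $d-1$). Let $C^r_k(P)$ be the space of $C^r$ piecewise polynomials of degree at most $k$ on $P$. Continuing the algebraic approach of Billera \cite{B}, Billera and Rose \cite{BR} showed that for $k\gg0$ its dimension is a polynomial $f(P,r,k)$. The two leading terms agree with those of
\[
\Phi(k)=(f_d-f^0_{d-1})\binom{k+d}{d}+f^0_{d-1}\binom{k+d-n}{d}.
\]
Here and throughout $n=r+1$ and $R=\R[x_0,\dots,x_d]$. Each edge $e$ of the dual graph of $P$ carries the linear form $l_e\in R$ that vanishes on the cone over its wall. McDonald and Schenck obtained the next term.

\begin{thm}[\cite{MS}]\label{thm:MS}
Let $\psi$ run over the cycles of the dual graph whose forms span a space of dimension two, and put $I_\psi=\langle l_e^n: e\in\psi\rangle$. Then
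\[
f(P,r,k)=\Phi(k)+\sum_\psi HP(R/I_\psi,k)+O(k^{d-3}),
\]
where $HP$ denotes the Hilbert polynomial. For $d=2$ there is no error term.
\end{thm}

They left open both the next coefficient and the range of $k$ in which the planar formula applies. DiPasquale \cite{D2} extended the theorem to mixed smoothness and boundary conditions, and described the fourth coefficient for \emph{simplicial} complexes. Earlier, Alfeld, Schumaker and Whiteley \cite{ASW} had treated generic $C^1$ tetrahedral splines. For polyhedral partitions of $\R^3$, a lower bound in large degree is given in \cite{DV}.

As to the range, the formula is exact on triangulations of a disk for $k\ge3r+2$ \cite{H}; see \cite{AS,WD} for $k=3r+1$. If the cells of a planar complex have at most $F$ sides, it is exact for $k\ge(2F-1)(r+1)-2$ \cite{D3}. Schumaker's lower bound \cite{S1,S2} holds in every degree, but it counts only the cycles around vertices, and so in general falls short of $f(P,r,k)$.

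We address both questions. For a subspace $\xi\subseteq\R^{d+1}$, keep the edges of the dual graph whose forms vanish on $\xi$. A block of such a graph that contains a cycle will be called a \emph{cluster}. Its \emph{rank} $\rho(\Gamma)$ is the dimension of the span of its forms, and $m(\Gamma)$ is the number of its distinct hyperplanes.

\begin{thm}\label{thm:all}
To each cluster $\Gamma$ the recursion \eqref{eq:rec} attaches a polynomial $h_\Gamma(t)=\sum_j h_{\Gamma,j}t^j\in\Z[t]$, of degree less than $n\,m(\Gamma)$, which depends only on $r$ and on $\Gamma$ with its forms. In every dimension $d$,
\[
f(P,r,k)=\Phi(k)+\sum_{\rho(\Gamma)\le d}\ \sum_j h_{\Gamma,j}\binom{k-j+d-\rho(\Gamma)}{d-\rho(\Gamma)} .
\]
\end{thm}

So the coefficient of $k^{d-i}$ is determined by the clusters of rank at most $i$, through finitely many rank computations in at most $i$ variables. Rank two gives Theorem~\ref{thm:MS}, and rank three gives the fourth coefficient (Corollary~\ref{cor:four}). The theorem also covers partitions with nonconvex cells or T-junctions. For partitions whose hyperplanes are in general position, every term has a closed combinatorial form (Corollary~\ref{cor:gp}).

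\begin{thm}\label{thm:low}
Let $P$ be a hereditary planar polyhedral complex. If $k\ge 3r+3$, or if $r$ is odd and $k\ge3r+2$, then
\[
\dim C^r_k(P)\ \ge\ f(P,r,k).
\]
If equality holds for one $k\ge 3r+4$, it holds for all larger $k$. The same is true for homogeneous splines on any fan of pointed three-dimensional cones in $\R^3$.
\end{thm}

The range does not depend on $F$, and no such range exists for equality (\S\ref{sec:sharp}). The bound $3r+3$ is sharp for $r=0$. For fans it is within two of optimal for every $r$.

\begin{exm}\label{exm:first}
Take a $3\times3\times1$ array of cubes. Tilt its twelve interior walls slightly and generically, subject to the condition that the four walls at each interior edge still share a line. The result is a complex $P$ of nine hexahedra. In \S\ref{sec:hex} we find $f(P,r,k)$ for all $r$. The first values are below. The last column is the contribution of rank three, which appears although $P$ has no interior vertex.
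\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|}\hline
r& f(P,r,k)&\text{rank three}\\ \hline
0&\frac32k^3+3k^2+\frac52k+1&0\\
1&\frac32k^3-3k^2+\frac92k+1&0\\
2&\frac32k^3-9k^2+\frac{45}2k-7&4\\
3&\frac32k^3-15k^2+\frac{121}2k-63&4\\
4&\frac32k^3-21k^2+\frac{229}2k-175&8\\ \hline
\end{array}
\]
\end{exm}

For local cohomology, duality and regularity we refer to \cite{E}.

\section{Algebraic preliminaries}
\subsection{Splines on labelled graphs}
A \emph{labelled graph} is a finite loopless graph $(V,E)$ with a nonzero linear form $l_e\in R$ on each edge. Orient the edges, and let $\partial$ send $(f_v)$ to its differences along them. For $A\subseteq E$ define $M(A)$ and $N(A)$ by the exact sequence
\begin{equation}\label{eq:seq}
0\to M(A)\to R^V\xrightarrow{\ \partial\ }\bigoplus_{e\in A}R/\langle l_e^n\rangle\to N(A)\to0 .
\end{equation}
For the dual graph of $P$ we have $C^r_k(P)\cong M(E)_k$ by \cite{BR}, and hence
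\begin{equation}\label{eq:phi}
f(P,r,k)=\Phi(k)+HP(N(E),k).
\end{equation}
The same description applies to any partition of a convex polytope into polyhedral cells, convex or not, face to face or not. One joins two cells by an edge for each hyperplane in which they share a piece of boundary of dimension $d-1$.

The module $N(A)$ is the quotient of $R\otimes H^1(A)$ by the elements $l_e^n[e]$. Therefore it is the direct sum of the modules $N(B)$ over the blocks $B$ of $A$, and a block with one edge contributes zero. We call $A$ \emph{$2$-connected} if it is a single block with at least two edges. If $\psi$ is a cycle, then $N(\psi)=R/I_\psi$.

Let $\rho(A)$ be the dimension of the span of the forms of $A$, and let $R_A$ be the polynomial ring they generate. Write $M'(A)$ and $N'(A)$ for the modules defined by \eqref{eq:seq} over $R_A$, using only the vertices met by $A$. The Hilbert series satisfy
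\[
HS(N(A),t)=HS(N'(A),t)/(1-t)^{d+1-\rho(A)}.
\]

Convexity enters through the following observation.
\begin{lem}[\cite{MS}]\label{lem:convex}
The walls of a convex cell lie in distinct hyperplanes, and no three of these contain a common subspace of codimension two.
\end{lem}

\subsection{Hilbert polynomials and local cohomology}
Let $\m$ be the irrelevant ideal. For a finitely generated graded module $M$,
\begin{equation}\label{eq:GS}
\dim M_k-HP(M,k)=\sum_i(-1)^i\dim H^i_\m(M)_k .
\end{equation}
A module $M(A)$ is isomorphic to the kernel of a map of free modules. So for $d\ge1$ its $H^0_\m$ and $H^1_\m$ vanish. Its higher local cohomology is the cohomology of the associated sheaf $\SH$ on $\mathbb P^d$. The next proof uses the approximation method of Derksen and Sidman \cite{DS}.

\begin{lem}\label{lem:reg}
If the labels are taken from $m$ linear forms, then $\dim M(E)_k$ equals $HP(M(E),k)$ for $k\ge nm$.
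\end{lem}
\begin{proof}
Give the forms $l_1,\dots,l_m$ separate exponents $\nu=(\nu_1,\dots,\nu_m)$, with $\nu_s\ge0$, and call the resulting module $M_\nu$. We show that $H^i_\m(M_\nu)_k=0$ for all $i$ and all $k\ge|\nu|$, by induction on $d$ and $|\nu|$. This is clear if $\nu=0$ or $d=0$.

If the forms with $\nu_s>0$ do not span $R_1$, then $M_\nu=L[z]$ for a module $L$ of the same kind in fewer variables. In that case $H^i_\m(M_\nu)_k=\bigoplus_{a\ge1}H^{i-1}_\m(L)_{k+a}=0$.

Suppose they span, and let $x$ be a general linear form. The sheaf version of \eqref{eq:seq} stays exact on the hyperplane $x=0$. By induction on $d$, multiplication by $x$ therefore maps $H^i(\SH_\nu(k-1))$ onto $H^i(\SH_\nu(k))$ for $i\ge1$. If $\nu_s>0$, multiplication by $l_s$ factors through $H^i(\SH_{\nu'}(k-1))=0$, where $\nu'$ is obtained by lowering $\nu_s$ by one. As $x$ is a combination of these $l_s$, it acts as zero. Hence $H^i(\SH_\nu(k))=0$.
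\end{proof}

\subsection{Three powers of linear forms}
The last preliminary is a known consequence of the Lefschetz property in two variables. We include the usual Wronskian proof.

\begin{lem}\label{lem:three}
Let $x,y,l$ be pairwise independent linear forms spanning a space of dimension two, and let $a,b,c\ge1$. If $l^cg\in\langle x^a,y^b\rangle$, then $g$ vanishes on $x=y=0$ to order at least
\[
\min\{a,\ b,\ \lfloor (a+b-c)/2\rfloor\}.
\]
\end{lem}
\begin{proof}
Expanding in the remaining variables, we may assume that $g$ is a nonzero form of degree $\mu$ in $x,y$. Write $l^cg=A+B$ with forms $A\in\langle x^a\rangle$ and $B\in\langle y^b\rangle$. If $A$ and $B$ are linearly dependent, then $x^a$ or $y^b$ divides $g$. Otherwise their Jacobian is a nonzero form of degree $2(\mu+c)-2$. It equals the Jacobian of $A$ and $A+B$, so it is divisible by $x^{a-1}y^{b-1}l^{c-1}$. Thus $2\mu\ge a+b-c-1$.
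\end{proof}

\section{Main Theorems}
Here is the plan. For Theorem~\ref{thm:all} we expand the Hilbert series of $N(E)$ by inclusion and exclusion over sets of edges. Localization bounds the order of the pole of each term, and the terms are then collected by clusters. This use of M\"obius inversion comes from the work of Solomon and Terao \cite{ST} on hyperplane arrangements. The graphs attached to subspaces were introduced in \cite{MS} for codimension two, and in \cite{D1} for every codimension.

For Theorem~\ref{thm:low}, duality turns a failure of the inequality into a family of rational functions, one for each cell, whose poles cancel across the walls. The cancellation forces the numerators to vanish to high order at certain points. Euler's formula then provides a cell whose numerator has too many zeros.

\subsection{All the coefficients}
Fix a labelled graph. For a subspace $\xi$, possibly zero, let $E_\xi$ be the set of edges whose forms vanish on $\xi$. For $A\subseteq E$, let $\xi(A)$ be the common zero set of the forms of $A$.

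\begin{defn}
A \emph{cluster} is a $2$-connected block of some $E_\xi$. The \emph{closure} $\bar A$ of a $2$-connected set $A$ is the block of $E_{\xi(A)}$ containing it. For a cluster $\Gamma$ we put
\begin{equation}\label{eq:rec}
h_\Gamma(t)=HS(N'(\Gamma),t)-\sum_{\Gamma'\subsetneq\Gamma}\frac{h_{\Gamma'}(t)}{(1-t)^{\rho(\Gamma)-\rho(\Gamma')}},
\end{equation}
where $\Gamma'$ runs over clusters.
\end{defn}

\begin{lem}\label{lem:closure}
The closure $\bar A$ is the smallest cluster containing $A$, and $\rho(\bar A)=\rho(A)$. If $\Gamma'\subsetneq\Gamma$ are clusters, then $\rho(\Gamma')<\rho(\Gamma)$.
\end{lem}
\begin{proof}
The forms of $\bar A$ lie in the span of those of $A$, so the ranks agree. Suppose a block $\Gamma$ of $E_\xi$ contains $A$. Then $\xi\subseteq\xi(A)$, so $\bar A$ is a $2$-connected subset of $E_\xi$ sharing an edge with $\Gamma$. Hence $\bar A\subseteq\Gamma$. In particular every cluster is its own closure. If $\Gamma'\subseteq\Gamma$ have the same rank, they are therefore blocks of the same set $E_{\xi(\Gamma)}$, and they coincide.
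\end{proof}

For $A\subseteq E$ put
\[
w_A(t)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}HS(N(B),t),\qquad p_A(t)=(1-t)^{d+1-\rho(A)}w_A(t).
\]

\begin{prop}\label{prop:poly}
We have $p_A\in\Z[t]$, and $p_A=0$ unless $A$ is $2$-connected.
\end{prop}
\begin{proof}
Form all the modules $N(B)$, $B\subseteq A$, over $R_A$. The alternating sum of their Hilbert series is then $p_A$. Forgetting the coordinate $e$ gives a surjection $N(B)\to N(B\setminus e)$ whose kernel is killed by $l_e^n$. These maps form a commutative cube. Let $K$ be its total complex.

A prime other than the irrelevant ideal of $R_A$ omits $l_e$ for some $e\in A$. After localization at that prime, all the maps in direction $e$ are isomorphisms. So $K$ becomes the mapping cone of an isomorphism, and is exact. Thus the homology of $K$ has finite length, and its Euler characteristic $p_A$ is a polynomial.

If $|A|\le1$, all the modules vanish. If $A$ has several blocks, split them into two nonempty groups, with unions $A_1$ and $A_2$. Then $N(B)=N(B\cap A_1)\oplus N(B\cap A_2)$, and each summand cancels in the alternating sum.
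\end{proof}

\begin{thm}\label{thm:series}
For any labelled graph and any cluster $\Gamma$, the series $h_\Gamma$ is an integer polynomial of degree less than $n\,m(\Gamma)$. It depends only on $n$ and the labelled graph $\Gamma$, and
\[
HS(N(E),t)=\sum_\Gamma\frac{h_\Gamma(t)}{(1-t)^{d+1-\rho(\Gamma)}}.
\]
\end{thm}
\begin{proof}
Let $q_\Gamma$ be the sum of the polynomials $p_A$ over the $2$-connected sets $A$ with $\bar A=\Gamma$. By Lemma~\ref{lem:closure}, these are the $2$-connected subsets of $\Gamma$ of full rank. So $q_\Gamma$ depends only on $n$ and $\Gamma$.

Inversion gives $HS(N(X),t)=\sum_{A\subseteq X}w_A$ for every $X\subseteq E$. If $X$ is $E$ or a cluster, then a $2$-connected set $A$ lies in $X$ exactly when $\bar A$ does. Proposition~\ref{prop:poly} now gives
\[
HS(N(X),t)=\sum_{\Gamma\subseteq X}q_\Gamma(t)/(1-t)^{d+1-\rho(\Gamma)}.
\]
Taking $X$ to be a cluster shows that the $q_\Gamma$ satisfy \eqref{eq:rec}, so $q_\Gamma=h_\Gamma$. Taking $X=E$ gives the formula.

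By Lemma~\ref{lem:reg} and \eqref{eq:seq}, the Hilbert function of $N'(\Gamma)$ is polynomial from degree $n\,m(\Gamma)$ on. So its Hilbert series has degree less than $n\,m(\Gamma)$ as a rational function. The bound on $\deg h_\Gamma$ follows from \eqref{eq:rec} by induction.
\end{proof}

Theorem~\ref{thm:all} follows from \eqref{eq:phi} on expanding the series. Clusters of rank $d+1$ affect only finitely many degrees.

\subsection{Evaluating the local terms}
Let $P$ be a polyhedral complex. By Lemma~\ref{lem:convex} it has no clusters of rank one, and those of rank two are the cycles $\psi$ of Theorem~\ref{thm:MS}. Let $\Gamma$ have rank three, with $v$ vertices and $|\Gamma|$ edges. For any nonzero linear form $l\in R_\Gamma$, put
\[
\chi_\Gamma(j)=v\binom{j+2}2-|\Gamma|\dim (R_\Gamma/\langle l^n\rangle)_j+\sum_{\psi\subset\Gamma}\dim(R_\Gamma/I_\psi)_j .
\]
This number is explicit. Indeed, by \cite{S1,MS}, a cycle $\psi$ with $s$ distinct hyperplanes has
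\begin{equation}\label{eq:cycle}
h_{\psi,i}=\max\{0,\ i+1-s\max\{0,i-r\}\},
\end{equation}
and $\dim(R_\Gamma/I_\psi)_j=\sum_{i\le j}h_{\psi,i}$. From \eqref{eq:seq} and \eqref{eq:rec} we get $h_{\Gamma,j}=\dim M'(\Gamma)_j-\chi_\Gamma(j)$, which proves the following.

\begin{cor}\label{cor:four}
For $d\ge3$,
\[
f(P,r,k)=\Phi(k)+\sum_\psi HP(R/I_\psi,k)+\frac{\delta}{(d-3)!}\,k^{d-3}+O(k^{d-4}),
\]
where
\[
\delta=\sum_{\rho(\Gamma)=3}\ \sum_{j=0}^{n\,m(\Gamma)-1}\big(\dim M'(\Gamma)_j-\chi_\Gamma(j)\big).
\]
For $d=3$ there is no error term.
\end{cor}

We return to arbitrary partitions. Define integers $\beta_\Gamma$ by $\sum_{\Gamma'\subseteq\Gamma}\beta_{\Gamma'}=\dim H^1(\Gamma)$.

\begin{cor}\label{cor:gp}
If the distinct hyperplanes of $\Gamma$ are linearly independent, then $h_\Gamma=\beta_\Gamma(1+t+\dots+t^r)^{\rho(\Gamma)}$. In particular, if every set of at most $d+1$ distinct hyperplanes of the partition is independent, then
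\[
f(P,r,k)=\Phi(k)+\sum_{\rho(\Gamma)\le d}\beta_\Gamma\sum_{i=0}^{\rho(\Gamma)}(-1)^i\binom{\rho(\Gamma)}i\binom{k+d-in}{d}.
\]
\end{cor}
\begin{proof}
Take the forms of $\Gamma$ as the variables of $R_\Gamma$. Over this ring, $N(B)$ is multigraded for every $B\subseteq\Gamma$. Its piece in a given multidegree is $H^1$ of the set of edges of $B$ whose variable has exponent less than $n$.

Let $A\subseteq\Gamma$ have full rank, so that every variable labels an edge of $A$. If some exponent is at least $n$, then adding or removing an edge with that label shows that the alternating sum defining $p_A$ cancels in this multidegree. The sum takes one and the same value in all the remaining multidegrees. So $p_A$ is a constant multiple of $(1+\dots+t^r)^{\rho(\Gamma)}$, and hence so is $h_\Gamma$. Setting $t=0$ in \eqref{eq:rec} identifies the constant.
\end{proof}

The hypothesis holds, for instance, when a polytope is subdivided by repeatedly cutting one of its cells with a general hyperplane.

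\subsection{The planar formula in low degree}
Now let $R=\R[x_0,x_1,x_2]$, and let $M=M(E)$ come from a fan of pointed three-dimensional cones, such as the cone over a planar complex. The dual graph is simple, and it is drawn on the unit sphere in the usual way. We regard the forms $l_e$ as lines in $\mathbb P^2$.

Let $\phi:M\to R$ be a nonzero homomorphism of degree $-D$, where $D>0$. Since $M$ has full rank in $R^V$, we can write $\phi(f)=\sum_\sigma\omega_\sigma f_\sigma$, where the $\omega_\sigma$ are rational functions of degree $-D$.

Placing the product of the $l_e^n$ over the edges at $\sigma$ on the cell $\sigma$, and zero elsewhere, defines a spline. So $\omega_\sigma$ has poles only on these lines, of order at most $n$. For an edge $e$ joining $\sigma$ and $\sigma'$, place on both cells the product of the $l_{e'}^n$ over all their other edges, and zero elsewhere. This is again a spline, and the product is prime to $l_e$. Consequently
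\begin{equation}\label{eq:cancel}
\omega_\sigma+\omega_{\sigma'}\text{ has no pole along }l_e .
\end{equation}
Thus $\omega_\sigma$ and $\omega_{\sigma'}$ have the same pole order $j_e\in\{0,\dots,n\}$ along $l_e$. Let $W$ be the graph formed by the edges with $j_e>0$. It is nonempty because $D>0$. At a vertex $\sigma$ of $W$ write, in lowest terms,
\[
\omega_\sigma=g_\sigma\Big/\prod_{e\ni\sigma}l_e^{j_e},\qquad \deg g_\sigma=\sum_{e\ni\sigma}j_e-D .
\]
Two edges at a vertex of a graph form a \emph{square pair} if they lie on an induced $4$-cycle of that graph.

\begin{lem}\label{lem:mult}
Let $e,e'$ be distinct edges of $W$ at $\sigma$ which are not a square pair of $W$. Then $g_\sigma$ vanishes at the point $\xi$ given by $l_e=l_{e'}=0$ to order at least $\lfloor(j_e+j_{e'}-n)/2\rfloor$.
\end{lem}
\begin{proof}
Put $x=l_e$ and $y=l_{e'}$. By Lemma~\ref{lem:convex}, the edges of $W$ whose lines contain $\xi$ form disjoint paths and cycles. Leave $\sigma$ through $e'$, and follow these edges for as long as their line is $x$ or $y$.

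Suppose that the walk returns to $\sigma$. Its lines then alternate between $x$ and $y$. Each of its cells lies in one of the four quadrants given by the signs of $x$ and $y$, and the walk visits the quadrants in cyclic order. It traces a simple closed curve on the sphere with the two points of $\xi$ removed, so it winds only once and has length four. Cells in opposite quadrants share no wall, so the cycle is induced. This contradicts the hypothesis.

Hence the walk visits distinct cells $\sigma_1,\dots,\sigma_c$ and stops. Either the next edge has a third line $l$ through $\xi$, or there is no next edge. In the second case let $l$ be any third line through $\xi$. Put $\Omega=\omega_{\sigma_1}+\dots+\omega_{\sigma_c}$. By \eqref{eq:cancel}, the poles along edges joining consecutive cells cancel in pairs. So near $\xi$, the function $l^n\Omega$ has poles only along $y$, and $l^n(\omega_\sigma+\Omega)$ has poles only along $x$. With $O=R_{\langle x,y\rangle}$, this gives
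\[
l^n\omega_\sigma\in O[1/x]+O[1/y].
\]
Clear denominators. For large $s$ we get $x^{s-j_e}y^{s-j_{e'}}l^ng_\sigma\in\langle x^s,y^s\rangle O$. Since $x,y$ is a regular sequence and these ideals are primary, $l^ng_\sigma\in\langle x^{j_e},y^{j_{e'}}\rangle$ in $R$. Now apply Lemma~\ref{lem:three}. As $j_e,j_{e'}\le n$, the minimum there equals its third entry.
\end{proof}

Fix an edge $e$ of $W$ at $\sigma$. The form $g_\sigma$ does not vanish identically on $l_e$, and the lines of the other edges at $\sigma$ meet $l_e$ in distinct points. Counting the zeros of $g_\sigma$ on $l_e$ gives
\begin{equation}\label{eq:key}
D\le j_e+\sum_{e'\ne e}q_{e'},\qquad
q_{e'}=\begin{cases} j_{e'}&\text{if $e,e'$ is a square pair,}\\ \lceil (n+j_{e'}-j_e)/2\rceil&\text{otherwise,}\end{cases}
\end{equation}
where $e'$ runs over the other edges of $W$ at $\sigma$. To choose $\sigma$ we use Lebesgue's way of distributing the Euler characteristic over the vertices \cite{L}.

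\begin{lem}\label{lem:euler}
Let $W$ be a nonempty finite simple graph on the sphere with all degrees at least four. Then $W$ has a vertex $v$ of one of the following kinds.
\begin{enumerate}
\item $v$ has degree four, and one of its edges is in at most one square pair at $v$.
\item $v$ has degree five, and there is at most one square pair at $v$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $W$ connected. It has at least five vertices, and by Euler's formula it contains a triangle. So there is a closed disk $\Delta$, bounded by an induced cycle $C$ of length three or four, whose set $I$ of interior vertices is nonempty. Choose $\Delta$ with $|I|$ minimal.

Suppose some $v\in I$ is adjacent to two nonadjacent vertices $a,b$ of $C$. The edges from $v$ to $C$ cut $\Delta$ into disks bounded by induced cycles of length three or four. By minimality these contain no interior vertex, so $I=\{v\}$. Then $v$ has degree four and is adjacent to all of $C$. The edge $va$ can form a square pair only with $vb$, and (1) holds.

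Suppose now that there is no such vertex. Let $v,a,w,b$ be an induced $4$-cycle with $v\in I$. If $w$ were outside $\Delta$, then $a$ and $b$ would be nonadjacent vertices of $C$. So all four vertices are in $\Delta$, and since $C$ is induced, so are all four edges. By minimality the cycle encloses no vertex, and it has no chord. Thus every square pair at a vertex of $I$ is a corner of a four-sided face.

Consider the part of $W$ in $\Delta$, which is connected. Give weight $1/\ell$ to each corner of a face in $\Delta$ whose boundary walk has length $\ell$. With degrees taken in this part, put
\[
\kappa(u)=1-\tfrac12\deg u+(\text{the sum of the weights at }u).
\]
Euler's formula says that $\sum_u\kappa(u)=1$. A vertex of $C$ with $s\ge1$ edges into the interior has $\kappa\le\frac13-\frac s6\le\frac16$, and at least one such vertex exists. Any other vertex of $C$ has a single corner. That corner is not in a triangle, since $C$ is induced and $I\neq\emptyset$, so $\kappa\le\frac14$. The vertices of $C$ therefore contribute less than $1$, and some $v\in I$ has $\kappa(v)>0$.

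This forces $\deg v\le5$. If $\deg v=4$, one corner at $v$ is in a triangle, and either edge of that corner satisfies (1). If $\deg v=5$, at least four corners are in triangles, and (2) holds.
\end{proof}

\begin{prop}\label{prop:D}
We have $D\le 2n+2\lceil n/2\rceil+1$.
\end{prop}
\begin{proof}
If a vertex of $W$ has degree at most three, then $D\le3n$. Otherwise take the vertex given by Lemma~\ref{lem:euler}. In \eqref{eq:key} we always have $q_{e'}\le n$. If $e,e'$ is not a square pair, then $q_{e'}\le n-\lfloor j_e/2\rfloor$.

In case (1), the distinguished edge $e$ gives
\[
D\le j_e+n+2(n-\lfloor j_e/2\rfloor)\le3n+1 .
\]
In case (2), choose three edges that are in no square pair, and let $e$ be one of them with the largest pole order. The other two have $q_{e'}\le\lceil n/2\rceil$, so
\[
D\le j_e+2\lceil n/2\rceil+2(n-\lfloor j_e/2\rfloor)\le 2n+2\lceil n/2\rceil+1 .\qedhere
\]
\end{proof}

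\begin{proof}[Proof of Theorem~\ref{thm:low}]
By local duality, $H^3_\m(M)_k$ is dual to $\Hom_R(M,R)_{-k-3}$. By Proposition~\ref{prop:D} it vanishes for $k\ge2n+2\lceil n/2\rceil-1$. This number is $3r+2$ for odd $r$ and $3r+3$ for even $r$. In that range \eqref{eq:GS} reads
\begin{equation}\label{eq:excess}
\dim M_k-HP(M,k)=\dim H^2_\m(M)_k\ge0 .
\end{equation}
If equality holds for some $k\ge3r+4$, then $H^1(\SH(k))=H^2(\SH(k-1))=0$. So $\SH$ is $(k+1)$-regular, and $H^1(\SH(j))=0$ for every $j\ge k$.
\end{proof}

\section{Examples and connection to the simplicial case}
\subsection{Nine hexahedra}\label{sec:hex}
The dual graph in Example~\ref{exm:first} is the $3\times3$ grid. The two interior walls of a corner cell meet in an interior edge of $P$, and diagonally opposite interior edges lie on skew lines. So a $2$-connected subgraph containing two opposite corner cells has rank four. Every other $2$-connected subgraph lies in the union of two adjacent squares.

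The clusters of rank two are therefore the four squares, each with four distinct planes. Two neighbouring interior edges lie in a common wall, so their lines meet in projective space. This gives four clusters of rank three, each the union of two adjacent squares $\psi_1,\psi_2$.

Let $\Gamma$ be one of them. Let $l$ label the common edge, and let $J_i$ be generated by the $n$-th powers of the other three forms of $\psi_i$. Then $N'(\Gamma)$ is the quotient of $R_\Gamma/J_1\oplus R_\Gamma/J_2$ by the element $(l^n,l^n)$. It maps onto $R_\Gamma/I_{\psi_1}\oplus R_\Gamma/I_{\psi_2}$, with kernel generated by $(l^n,0)$. Hence
\[
h_\Gamma(t)=t^n\,HS\big(R_\Gamma/((J_1:l^n)+(J_2:l^n)),t\big).
\]
DiPasquale and Yuan \cite[\S\S3--4]{DY} found the initial ideal of this sum of colon ideals. Its standard monomials correspond to the triples of nonnegative integers $(a,b,c)$ with
\[
3a+2c\le r-2,\qquad 3b+2c\le r-2 .
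\]
If $\lambda_r$ is the number of these triples, then
\[
f(P,r,k)=-3\binom{k+3}3+12\binom{k+2-r}3+4\sum_i h_{\psi,i}\,(k-i+1)+4\lambda_r,
\]
with $h_{\psi,i}$ given by \eqref{eq:cycle} for $s=4$. This yields the table in Example~\ref{exm:first}.

\subsection{Sharpness of the planar range}\label{sec:sharp}
Let $Q\subset\R^3$ be a polytope with the origin in its interior. Suppose a linear form $\lambda$ is positive at all vertices of $Q$ but one. Then every wall of the fan over the faces of $Q$ meets the plane $\lambda=1$ in a segment or a ray. Cutting the fan with a large square in that plane gives a hereditary planar complex $P_Q$ with the same labelled dual graph.

\begin{exm}
Let $Q$ be a regular dodecahedron, with the origin inside it and close to a vertex, and let $r=0$. The $20$ vertices give cycles of rank two. The five edges of $Q$ leaving a given face lie on concurrent lines, so the five faces around it also form a cycle of rank two. This gives $12$ more, and
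\[
f(P_Q,0,2)\ge12\cdot6-30\cdot3+32=14 .
\]
List the faces as follows: the top face, the upper ring in cyclic order, the lower ring in cyclic order, the bottom face. The numbers of earlier neighbours are $0,1,2,2,2,3,2,3,3,3,4,5$. If a spline vanishes on all earlier faces, its polynomial on the next face is divisible by that many distinct linear forms. Hence $\dim C^0_2(P_Q)\le6+3+4=13$. So for $r=0$ the bound $k\ge3$ cannot be lowered.
\end{exm}

\begin{exm}\label{exm:cube}
Let $Q=[-1,3]^3$ and $\lambda=x+y+z$. The eight vertices and the three classes of parallel edges give $11$ cycles of rank two, each with three distinct planes. For instance, the edges parallel to the $z$-axis have the forms $3x+y$, $x+3y$ and, twice, $x-y$. By \eqref{eq:cycle} each of these cycles contributes $\lceil3n^2/4\rceil$. With $u=k+\frac32$ we get
\[
f(P_Q,r,k)-\binom{k+2}2\ \ge\ \frac52u^2-12un+\frac{57}4n^2-\frac58 .
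\]
The right side is positive when $n\ge11$ and $u\le2.15\,n$.

In these degrees, however, every spline is a global polynomial. To see this, consider the six edges of $Q$ that avoid the two vertices on the line $x=y=z$. They connect all six faces, so any other spline has a nonzero jump across one of them. Choose such a jump $l^ag$, with $l\nmid g$, for which $a\ge n$ is least. Its edge lies on three of the cycles above, at three distinct points of the line $l$. Summing the jumps around any of these cycles gives $l^ag\in\langle l_1^a,l_2^n\rangle$. Here $l_1$ belongs to another of the six edges, and $l_2$ is the third form of the cycle. By Lemma~\ref{lem:three}, $g$ vanishes to order at least $\lfloor n/2\rfloor$ at each of the three points. So $k\ge n+3\lfloor n/2\rfloor$, and hence $u\ge 2.5\,n$.

Thus $\dim C^r_k(P_Q)<f(P_Q,r,k)$ whenever $r\ge10$ and $0\le k\le2.15(r+1)-\frac32$.
\end{exm}

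\begin{exm}
For the fan of the eight octants, $M$ is free with generators in degrees $0,n,n,n,2n,2n,2n,3n$. At $k=3r$ this gives $\dim M_k=HP(M,k)-1$. So for fans no bound below $3r+1$ is possible.
\end{exm}

Finally, for large $s$, DiPasquale \cite[Theorem 5.7]{D1} gives a planar complex whose module $M$ has a minimal generator of degree $s(r+1)$. The regularity of $M$ is then at least $s(r+1)$. Since $H^3_\m(M)$ vanishes from degree $3r+3$ on, $H^2_\m(M)_k\neq0$ for some $k\ge s(r+1)-2$. By \eqref{eq:excess} the inequality is strict for this $k$. So equality cannot hold in a range independent of the number of sides.

\subsection{Connection to the simplicial case}
If $P$ is simplicial, each component of $E_\xi$ is the dual graph of the star of a face \cite[Lemma 2.7]{D1}. The terms of Theorem~\ref{thm:all} can then be grouped by faces. For $d=3$, Corollary~\ref{cor:four} expresses the constant term through the Hilbert functions of vertex stars, as in \cite{D2}. In the polyhedral case the stars are only some of the clusters, as Example~\ref{exm:first} shows. When $d=3$ and $\Gamma$ comes from the star of an interior vertex, Theorem~\ref{thm:low} for fans shows that $h_{\Gamma,j}\ge0$ for $j\ge3r+3$.

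For a planar triangulation, the only cycles $\psi$ are those around interior vertices. They are independent in the cycle space, and the inequality of Theorem~\ref{thm:low} is Schumaker's bound. For a polyhedral complex the cycles can be dependent, and Proposition~\ref{prop:D} bounds the degrees in which their relations have an effect.

\medskip
\noindent{\bf Concluding remarks and questions.}
\begin{enumerate}
\item In rank three and above, $h_\Gamma$ is given by a finite computation, and in general not by a closed expression. There is a reason for this. A ring of $m$ prisms with general vertical walls has a single cluster, with $h_\Gamma(1)=\dim R_\Gamma/\langle l_1^n,\dots,l_m^n\rangle$. By \cite{EI}, this is the sum over $j$ of the dimensions of the spaces of ternary forms of degree $j$ vanishing to order $j-r$ at $m$ general points. Each summand is at least its expected value. So knowing the sum for all $r$ and $m\ge10$ decides the Segre--Harbourne--Gimigliano--Hirschowitz conjecture for equal multiplicities.
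\item For $r\ge1$ we have not determined the optimal range in Theorem~\ref{thm:low}. For fans it starts at $3r+1$, $3r+2$ or $3r+3$. For planar complexes it starts between about $2.15\,r$ and $3r+3$, by Example~\ref{exm:cube}. What is the correct slope in the plane?
\end{enumerate}

\begin{thebibliography}{ASW}
\bibitem[AS]{AS} P. Alfeld, L. Schumaker, \emph{On the dimension of bivariate spline spaces of smoothness $r$ and degree $d=3r+1$}, Numer. Math. 57 (1990).
\bibitem[ASW]{ASW} P. Alfeld, L. Schumaker, W. Whiteley, \emph{The generic dimension of the space of $C^1$ splines of degree $d\ge8$ on tetrahedral decompositions}, SIAM J. Numer. Anal. 30 (1993).
\bibitem[B]{B} L. Billera, \emph{Homology of smooth splines: generic triangulations and a conjecture of Strang}, Trans. Amer. Math. Soc. 310 (1988).
\bibitem[BR]{BR} L. Billera, L. Rose, \emph{A dimension series for multivariate splines}, Discrete Comput. Geom. 6 (1991).
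\bibitem[DS]{DS} H. Derksen, J. Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. 188 (2004).
\bibitem[D1]{D1} M. DiPasquale, \emph{Lattice-supported splines on polytopal complexes}, arXiv:1312.3294.
\bibitem[D2]{D2} M. DiPasquale, \emph{Associated primes of spline complexes}, arXiv:1410.6894.
\bibitem[D3]{D3} M. DiPasquale, \emph{Regularity of mixed spline spaces}, arXiv:1411.2176.
\bibitem[DV]{DV} M. DiPasquale, N. Villamizar, \emph{A lower bound for the dimension of tetrahedral splines in large degree}, arXiv:2007.12274.
\bibitem[DY]{DY} M. DiPasquale, B. Yuan, \emph{Planar splines on a triangulation with a single totally interior edge}, arXiv:2306.16825.
\bibitem[E]{E} D. Eisenbud, \emph{The Geometry of Syzygies}, Springer, 2005.
\bibitem[EI]{EI} J. Emsalem, A. Iarrobino, \emph{Inverse system of a symbolic power I}, J. Algebra 174 (1995).
\bibitem[H]{H} D. Hong, \emph{Spaces of bivariate spline functions over triangulation}, Approx. Theory Appl. 7 (1991).
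\bibitem[L]{L} H. Lebesgue, \emph{Quelques cons\'equences simples de la formule d'Euler}, J. Math. Pures Appl. 19 (1940).
\bibitem[MS]{MS} T. McDonald, H. Schenck, \emph{Piecewise polynomials on polyhedral complexes}, Adv. in Appl. Math. 42 (2009); arXiv:0808.2031.
\bibitem[S1]{S1} L. Schumaker, \emph{On the dimension of spaces of piecewise polynomials in two variables}, in Multivariate Approximation Theory, Birkh\"auser, 1979.
\bibitem[S2]{S2} L. Schumaker, \emph{Bounds on the dimension of spaces of multivariate piecewise polynomials}, Rocky Mountain J. Math. 14 (1984).
\bibitem[ST]{ST} L. Solomon, H. Terao, \emph{A formula for the characteristic polynomial of an arrangement}, Adv. Math. 64 (1987).
\bibitem[WD]{WD} X. Wu, J. Deng, \emph{Universal dimension formula for planar $C^r$ splines at degree $3r+1$}, arXiv:2611.08178.
\end{thebibliography}
\end{document}
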